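\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\title{Tight Bounds for Stable Matching with Interviews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the agents of a two-sided market learn their preferences only by meeting, how many interviews does it take to reach an interim stable matching? Ashlagi, Chen, Roghani and Saberi showed that $O(\log^2 n)$ interviews per agent suffice for an adaptive algorithm, and that $O(\log^3 n)$ suffice for a non-adaptive algorithm in tiered markets. We determine the correct order in both settings.

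For adaptive algorithms the answer is $\Theta(\log n)$. Our algorithm makes $O(n)$ interviews in expectation, and the number of interviews of each agent has an exponential tail. It needs only that each side agrees on the pre-interview order of the other. With identically distributed shocks, the interviews can be held in $O(\log^2 n)$ parallel rounds.

For non-adaptive algorithms the answer is $\Theta(\log^2 n)$. This many interviews per agent suffice for every tier structure, and one tier structure requires this many even on average.
\end{abstract}

\section{Introduction}

Employers and residency programs seldom hire a candidate they have not met, and meetings are costly for both parties. A market designer would therefore like to reach a stable outcome after as few interviews as possible.

Ashlagi, Chen, Roghani and Saberi \cite{ACRS} formalized this question within the marriage model of Gale and Shapley \cite{GS}. Each of $n$ applicants and $n$ positions has a public value. When two agents meet, each adds an independent random shock to its valuation of the other. A matching is \emph{interim stable} if all its pairs have met and no pair blocks it according to what has been observed. They gave an adaptive algorithm with $O(\log^2 n)$ interviews per agent for arbitrary public values, and a non-adaptive algorithm with $O(\log^3 n)$ for tiered markets. They also noted a lower bound of $\Omega(\log n)$.

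Babaioff, Gil and Romm \cite{BGR} recently obtained $O(\log n)$ interviews per agent, $(2+o(1))n$ in total, and $O(\log^3 n)$ parallel rounds, for markets in which all agents of a side look alike before the interviews. They asked whether a linear number of interviews, and a polylogarithmic number of rounds, are possible without this equivalence. For markets with a common pre-interview order they report simulations suggesting a linear bound.

This paper closes both gaps left in \cite{ACRS}, and answers both questions of \cite{BGR} for arbitrary public values.

\subsection{Approach}

\paragraph{Adaptive algorithm:} Our first result allows any pre-interview utilities consistent with a common order. The shocks need not be symmetric or identically distributed.

\begin{theorem*}[See Theorem~\ref{thm:adaptive} and Proposition~\ref{prop:lower}]
An \textbf{adaptive} algorithm finds an interim stable matching with $O(n)$ interviews in expectation and, with high probability, $O(\log n)$ interviews for every agent. Both bounds are optimal.
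\end{theorem*}

The algorithm is a variant of the one in \cite{ACRS}, and the gain comes from the analysis. It is shown there that the $j$th position looks at most $O(\log n)$ places beyond the $j$th applicant. A second logarithm is then spent on the competition that each applicant faces. We use instead that the distance a position looks ahead is dominated by a geometric variable. With constant probability, none of the first $J$ positions looks beyond applicant $J$. The first $J$ positions are then matched to exactly the first $J$ applicants, and the process starts afresh. The market thus falls apart into clusters whose lengths have exponential tails, and no interview joins two clusters.

Runs started at different places soon reach a common cluster boundary. This lets us bring the number of rounds down to $O(\log^2 n)$ in the model of \cite{ACRS} (Theorem~\ref{thm:parallel}).

\paragraph{Non-adaptive algorithm:} Here all interviews are fixed before any shock is seen.

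\begin{theorem*}[See Theorems~\ref{thm:nalower} and~\ref{thm:naupper}]
In every \textbf{tiered market}, a \textbf{non-adaptive} algorithm finds an interim stable matching with high probability using $O(\log^2 n)$ interviews per agent. In some tiered markets, every non-adaptive algorithm needs $\Omega(n\log^2 n)$ interviews in total.
\end{theorem*}

As in \cite{ACRS}, we go through the tiers from the top and keep a buffer of spare agents on the longer side. Our buffer has only $O(\log n)$ agents. Its members meet everyone in the incoming tier, while newly opened agents meet a random sample. The sampling rate is high enough that each proposer finds a partner it likes, and low enough that the buffer is used up quickly. Together, the two theorems show that adaptivity saves a factor $\Theta(\log^2 n)$ in the worst-case total number of interviews in tiered markets.

\subsection{Related literature}

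The closest works are \cite{ACRS} and \cite{BGR}. Both use the fact that a position can stop looking further down once an interview goes well for both parties. Besides the results above, \cite{BGR} prove a linear bound when the positions are indifferent among applicants before the interviews and the applicants' priors are arbitrary. That result and Theorem~\ref{thm:adaptive} are incomparable.

The tiered model originates in \cite{ABKS}. Allman, Ashlagi, Saberi and Yu \cite{AASY} allow idiosyncratic pre-interview scores. They show that $O(\log^2 n)$ signals per sender give interim stability in a single tier, and they propose signaling mechanisms for several tiers. To our knowledge, $O(\log^3 n)$ remained the best bound on every agent's interviews for arbitrary tier structures. Cole and Jangir \cite{CJ} study $O(1)$ interviews per agent when a small fraction of agents may stay unmatched.

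The order $\log^2 n$ is familiar from uniformly random markets. It is the worst rank obtained by a proposer \cite{P92}, and the threshold degree for a perfect stable matching on a random graph \cite{KMQ,P24,PS}. Our sampling rate has the form of the threshold of Potukuchi and Singh \cite{PS} for unbalanced markets. The lower bounds in these works concern random graphs, whereas ours holds for every graph. We analyze deferred acceptance by the standard method of deferred decisions and rejection chains; see \cite{AKL,CT}.

\subsection{Our Model}

There are applicants $a_1,\dots,a_n$ and positions $p_1,\dots,p_n$. Before they meet, $a_i$ values $p_j$ at a known number $V_{ij}$, and $p_j$ values $a_i$ at a known number $U_{ji}$. An interview reveals two shocks and changes these \emph{observed utilities} to $V_{ij}+\epsilon^A_{ij}$ and $U_{ji}+\epsilon^P_{ji}$. Every agent prefers any partner to none. A pair \emph{blocks} a matching if each member strictly prefers the other, by observed utility, to its current situation. A matching is \emph{interim stable} if all its pairs have met and no pair blocks it. In particular, it is perfect.

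We consider three classes of markets, each contained in the previous one.
\begin{itemize}
\item In an \emph{ordered market}, $V_{i1}\ge\dots\ge V_{in}$ for all $i$ and $U_{j1}\ge\dots\ge U_{jn}$ for all $j$. The pairs $(\epsilon^A_{ij},\epsilon^P_{ji})$ are independent of one another. Each has both entries nonnegative with probability at least a constant $q>0$.
\item In a \emph{public-value market}, the model of \cite{ACRS}, $V_{ij}=v_j$ and $U_{ji}=u_i$. All shocks are independent and symmetric about $0$, and they are identically distributed on each side. We may take $q=1/4$.
\item In a \emph{tiered market}, moreover, an agent of higher public value is strictly preferred to one of lower public value, whatever the interviews reveal. A \emph{tier} is a maximal interval of agents on one side with equal public value.
\end{itemize}

An \emph{adaptive} algorithm may choose each interview using the outcomes of earlier ones. A \emph{non-adaptive} algorithm chooses the whole interview graph in advance. A \emph{round} is a set of simultaneous interviews with at most one per agent. Intervals such as $(\alpha,\beta]$ are sets of indices, and also denote the agents with those indices. We assume that $n$ is large and make no attempt to optimize constants.

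\section{An Adaptive Algorithm}

\begin{theorem}\label{thm:adaptive}
In every ordered market, Algorithm~\ref{alg:sweep} returns an interim stable matching. There are $C,c>0$, depending only on $q$, such that each agent has more than $t$ interviews with probability at most $Ce^{-ct}$. In particular, the expected total is $O(n)$, and with probability at least $1-n^{-2}$ every agent has $O(\log n)$ interviews.
\end{theorem}

The algorithm brings in the positions one at a time. The new position interviews applicants from the top until it can hold one whose value to it did not drop. We then run deferred acceptance among the positions brought in so far, arranging an interview only when a proposal would otherwise be accepted.

An applicant is \emph{free} if no position holds her. Her \emph{target} is the position of highest observed utility among those that have not rejected her, with ties going to the smallest index.

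\begin{algo}[Adaptive sweep]\label{alg:sweep}
For $j=1,\dots,n$, perform \emph{stage} $j$:
\begin{enumerate}
\item \emph{Search.} Set $r_j=\infty$. Go through the free applicants $a_i$ in increasing order of $i$. Let $a_i$ and $p_j$ meet, unless they already have. If $\epsilon^P_{ji}\ge0$ and $p_j$ is now the target of $a_i$, let $p_j$ hold $a_i$, set $r_j=i$, and end the search.
\item \emph{Settle.} While some free applicant has a target $p_k$ with $k\le j$, take the first such applicant $a_i$ and do the following.
\begin{itemize}
\item If $p_k$ holds someone whose observed utility to it is at least that of $a_i$, it rejects $a_i$.
\item Otherwise, if the two have not met, they meet.
\item Otherwise, $p_k$ holds $a_i$ and rejects the applicant it held before, if any.
\end{itemize}
\end{enumerate}
Return the pairs held at the end.
\end{algo}

\subsection{Analysis of Algorithm~\ref{alg:sweep}}

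For use in Section~\ref{sec:parallel}, Observation~\ref{obs:basic} and Lemma~\ref{lem:cut} allow some \emph{initial} interviews to have taken place before the algorithm starts. There are none in Theorem~\ref{thm:adaptive}.

\begin{observation}\label{obs:basic}
The algorithm terminates, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item A held applicant has met the position holding her, and that position is her target.
\item Once $p_j$ holds someone, it always does, and its observed utility for the applicant held never decreases. After rejecting $a_i$, it always holds someone it values at least as much as $a_i$.
\item At the start of stage $j$, at most $j-1$ applicants are held, and the target of every free applicant has index at least $j$.
\end{enumerate}
\end{observation}

\begin{proof}
Each step of the settling loop makes an interview or a rejection, or fills an empty position, so the loop ends. Only free applicants are interviewed, which gives (a). A position replaces its applicant only by a better one. It makes no rejection before its search is over, so it never interviews an applicant it has rejected. This gives (b). A free applicant always has a target, since otherwise $n$ positions would hold $n$ other applicants. Part (c) follows from the exit condition of the loop.
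\end{proof}

An interview between $a_i$ and $p_j$ \emph{crosses} $J$ if exactly one of $i,j$ is at most $J$. Call $J<n$ a \emph{cut} if $r_j\le J$ for all $j\le J$ and no initial interview crosses $J$. We also count $0$ and $n$ as cuts. A \emph{cluster} is an interval $(\alpha,\beta]$ between consecutive cuts.

Call an interval $(\alpha,\beta]$ \emph{closed} under a matching if three conditions hold:
\begin{itemize}
\item its agents are perfectly matched to one another along pairs that have met;
\item no two of them block;
\item if $\beta<n$, each of them values its partner at least at its pre-interview utility for agent $\beta+1$ of the other side.
\end{itemize}

\begin{lemma}\label{lem:cut}
Let $J$ be a cut. No interview ever crosses $J$. After stage $J$ the interval $(0,J]$ is closed, and its matching never changes again.
\end{lemma}

\begin{proof}
Let $0<J<n$ and $k\le J$. The search of $p_k$ involves only applicants of index at most $r_k\le J$. From then on $p_k$ holds an applicant of observed utility at least $U_{kr_k}\ge U_{k,J+1}$. So it rejects every applicant of index above $J$ without an interview.

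At the end of stage $J$, each of $p_1,\dots,p_J$ therefore holds one of $a_1,\dots,a_J$, and so all these applicants are held. Applicants of larger index cannot displace them, so they are never free again. Positions of index above $J$ arrange no interviews before their own stages, and afterwards only with free applicants. Hence no interview crosses $J$.

Each $a_i$ with $i\le J$ is held by her target after stage $J$, when $p_{J+1}$ has neither met nor rejected her. So she values her partner at least at $V_{i,J+1}$. If she strictly prefers some $p_k$ to her partner, then $p_k$ has rejected her, and by Observation~\ref{obs:basic}(b) the pair does not block. Thus $(0,J]$ is closed.

For $J=n$, no applicant is free after the last stage, and the same argument excludes blocking pairs.
\end{proof}

It remains to show that cuts are frequent.

\begin{lemma}\label{lem:reach}
A run without initial interviews can be coupled with independent variables $G_1,G_2,\dots$, where $\Pr[G_j>t]=(1-q)^t$, so that $r_j\le j+G_j-1$ whenever $j+G_j-1\le n$.
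\end{lemma}

\begin{proof}
At the start of stage $j$, the $t$th free applicant has index at most $j-1+t$, by Observation~\ref{obs:basic}(c). She has met none of $p_j,\dots,p_n$, and her target is among them, so it is $p_j$. If both shocks of her interview with $p_j$ are nonnegative, her target is still $p_j$ and the search ends. Given the past, this has probability at least $q$.

Using extra randomness, attach to this interview a coin whose conditional success probability is exactly $q$ and whose success implies that both shocks are nonnegative. For values of $t$ that the search does not reach, toss independent coins. The coins of all pairs $(j,t)$ are then independent. Let $G_j$ be the first $t$ for which coin $(j,t)$ succeeds.
\end{proof}

The next lemma is a renewal estimate of the kind used for busy periods of infinite-server queues. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:cover}
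Let $0<\sigma<1$, and let $X_1,X_2,\dots$ be positive integer random variables with $\Pr[X_k>t\mid X_1,\dots,X_{k-1}]\le\sigma^t$ for all $k,t\ge1$. Call $J\ge0$ \emph{uncovered} if $k+X_k-1\le J$ for all $k\le J$. There are $C,c>0$, depending only on $\sigma$, such that any given $t$ consecutive nonnegative integers include an uncovered one with probability at least $1-Ce^{-ct}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Lemma~\ref{lem:cut} with $J=n$ gives interim stability. It also shows that an agent has at most as many interviews as the length of its cluster. If the cluster containing $i$ is longer than $2t$, then one of the windows $[i-t,i-1]$ and $[i,i+t-1]$ lies inside $(0,n)$ and contains no cut. By Lemma~\ref{lem:reach}, every $J<n$ that is uncovered for the sequence $(G_j)$ is a cut. Lemma~\ref{lem:cover} now gives the tail bound. The remaining claims follow by summing the tail and by a union bound.
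\end{proof}

Every perfect matching needs $n$ interviews, so the total is optimal. The bound per agent is optimal too. This was stated in \cite{ACRS}, and Appendix~\ref{app} contains a proof.

\begin{proposition}\label{prop:lower}
Consider a public-value market with all public values equal and atomless shocks. With probability $1-o(1)$, any algorithm either fails to return an interim stable matching or gives some agent at least $(1-o(1))\log_2 n$ interviews.
\end{proposition}

\subsection{Extension: Interviews in Parallel}\label{sec:parallel}

\begin{theorem}\label{thm:parallel}
In every public-value market, Algorithm~\ref{alg:parallel} returns an interim stable matching and makes $O(n)$ interviews in expectation. With probability at least $1-n^{-3}$, it uses $O(\log^2 n)$ rounds and $O(\log n)$ interviews per agent.
\end{theorem}

We cannot know in advance where the cuts are. So we start many sweeps at fixed places, and then repair the beginning of each one. When Algorithm~\ref{alg:sweep} is run on an interval of the market, agents keep their indices, and the left endpoint plays the role of $0$.

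\begin{algo}[Two parallel passes]\label{alg:parallel}
Let $B=\lceil C_0\ln n\rceil$ for a large constant $C_0$. Split the indices into blocks of length between $2B$ and $4B$.
\begin{enumerate}
\item For all blocks $(s,s']$ in parallel, run Algorithm~\ref{alg:sweep} on the block. Stop at the first cut $\tau$ with $s+B\le\tau<s'$. In the last block, run to the end.
\item For all blocks but the last in parallel, run Algorithm~\ref{alg:sweep} anew on $(\tau,s'+B]$, with the interviews of the first pass as initial interviews. Stop at the first cut $\tau'$ with $s'\le\tau'<s'+B$ that is also a first-pass cut of the next block.
\item Use the second-pass matching on each interval $(\tau,\tau']$, and the first-pass matching elsewhere.
\end{enumerate}
If some required cut does not exist, \emph{abort}: interview all remaining pairs and run deferred acceptance.
\end{algo}

\begin{lemma}\label{lem:sync}
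The variable $\tau'-s'$ has an exponential tail, with absolute constants, and each second-pass run makes $O(B)$ interviews in expectation, apart from the event that $\tau'$ does not exist. That event has probability $O(e^{-\Omega(B)})$.
\end{lemma}

\begin{proof}
Condition on $\tau$. For the analysis, continue the market indefinitely to the right by repeating the last public values. Let the first pass from $s'$, and then the second pass from $\tau$, go on forever. By Lemma~\ref{lem:cut}, this does not change what happens up to a common cut $J<s'+B$.

\emph{Units.} Let $\xi\ge0$ be an upper quartile of $\epsilon^A$. Then $\Pr[\epsilon^A\ge\xi]\ge1/4$ and $\Pr[0\le\epsilon^A\le\xi]\ge1/4$. Call a first-pass cluster \emph{mild} if it is a singleton $\{j\}$ with $0\le\epsilon^A_{jj}\le\xi$ and $\epsilon^P_{jj}\ge0$. The first interview after a cut $j-1$ is between $a_j$ and $p_j$. So, given the earlier clusters, each cluster is mild with probability at least $1/8$. Its length has a uniform exponential tail, by Lemmas~\ref{lem:reach} and~\ref{lem:cover}.

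Divide the indices above $\tau$ into \emph{units}, numbered from the left. Each index in $(\tau,s']$ is a unit by itself. Beyond $s'$, a unit consists of consecutive first-pass clusters up to and including the next mild one. No first-pass interview joins two units. Let $\Lambda_\ell$ be the length of unit $\ell$, and call its last applicant its \emph{anchor}.

Given the earlier units, $\Pr[\Lambda_\ell=1]\ge1/8$, and $\Lambda_\ell$ has a uniform exponential tail. To see the latter, choose $z>1$ so close to $1$ that $\E[z^{\rm length};\text{ not mild}\mid\text{past}]\le15/16$ for every cluster. Summing over the number of clusters in the unit gives $\E[z^{\Lambda_\ell}\mid\text{past}]\le16z$.

\emph{The second-pass searches.} Let $j$ lie in unit $\ell$. Call an applicant \emph{eligible} if she lies in an earlier unit, or is the anchor of unit $\ell$ or of a later unit. Suppose the search of $p_j$ reaches an eligible applicant $a_i$. Her target has index at least $j$. Among such positions she has met at most $p_i$, and then only in a mild cluster. If $i=j$ and this meeting took place, the search ends with her. Otherwise she has not met $p_j$, and she values her target at most at $v_j+\xi$. The search then ends if $\epsilon^A_{ij}\ge\xi$ and $\epsilon^P_{ji}\ge0$, which has probability at least $1/8$.

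As in Lemma~\ref{lem:reach}, we obtain independent geometric variables $G_j$ with success probability $1/8$, independent of the first pass, such that the search of $p_j$ ends by the $G_j$th free eligible applicant.

Let $N$ be the total length of the units before $\ell$. The units up to $\ell+g$ contain $N+g+1$ eligible applicants, and at most $N+\Lambda_\ell-1$ applicants are held. So at least $g+2-\Lambda_\ell$ of these eligible applicants are free. Consequently, for every $j$ in unit $\ell$, the index $r_j$ lies in a unit numbered at most $\ell+X_\ell-1$, where
\[
X_\ell=\Lambda_\ell-1+\max\{G_j: j\text{ in unit }\ell\}.
\]
Given the earlier units and their variables $G_j$, we have $\Pr[X_\ell=1]\ge1/64$, and $X_\ell$ has a uniform exponential tail. Hence Lemma~\ref{lem:cover} applies with an absolute constant $\sigma<1$.

\emph{Cuts.} The right end of an uncovered unit is a second-pass cut. If it is at least $s'$, it is also a first-pass cut. Except with probability $O(e^{-\Omega(t)})$, one of the first $t$ units beyond $s'$ is uncovered, and these units have total length $O(t)$. This gives the tail of $\tau'-s'$, and the bound on the probability that no common cut occurs before $s'+B$.

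Lemma~\ref{lem:cover}, applied to windows of one-element units, together with the tail of $\tau'-s'$, shows that the second-pass cluster of any index in $(\tau,s']$ has expected length $O(1)$. So the agents in $(\tau,s']$ have $O(B)$ interviews in expectation. There are at most $(\tau'-s')^2$ other interviews.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Suppose the algorithm does not abort. The points $\tau$ and $\tau'$ divide the market into intervals. By Lemma~\ref{lem:cut}, each interval is closed and no interview joins two of them. So no pair inside an interval blocks. Two agents from different intervals have not met, and the one in the earlier interval does not strictly prefer the other to its partner. The matching is therefore interim stable.

Within each pass, the runs use disjoint intervals of length at most $4B$. Each run can make one interview per round, so there are at most $32B^2$ rounds and at most $8B$ interviews per agent. By Lemmas~\ref{lem:reach}, \ref{lem:cover} and~\ref{lem:sync}, the algorithm aborts with probability at most $n^{-3}$ when $C_0$ is large. The expected total is $O(n)$ by Theorem~\ref{thm:adaptive} and Lemma~\ref{lem:sync}, since a failed run and the abort cost at most $n^2$ interviews.
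\end{proof}

\section{A Non-Adaptive Algorithm for Tiered Markets}

We begin with an example that shows why two logarithms are necessary. It also suggests the parameters of the algorithm.

\subsection{Example: A Lower Bound from Singleton Tiers}

Put all positions in one tier and each applicant in a tier of her own, as in the second example of \cite{ACRS}. The applicants then choose one after another. Most of them need about $\log n$ available interview partners in order to like one. But then each interview uses up a given position with probability only about $1/\log n$. So a position needs about $\log^2 n$ interviews to be sure of being taken.

\begin{theorem}\label{thm:nalower}
In this market, with atomless shocks, fix any interview graph with at most $\frac1{50}n\ln^2n$ edges. The probability that an interim stable matching exists is $o(1)$, uniformly over such graphs.
\end{theorem}

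\begin{proof}
Consider the following process. At step $i$, let $N_i$ be the set of neighbors of $a_i$ not yet taken. If $N_i$ is nonempty, $a_i$ takes her favorite member. Given the past, this member is uniform in $N_i$. Every position prefers $a_i$ to all later applicants, so by induction an interim stable matching must coincide with the outcome of the process. Moreover, $a_i$ must weakly prefer her choice to every position not yet taken.

Let $K=\lfloor\frac13\log_2n\rfloor$, and call step $i$ \emph{thin} if $|N_i|\le K$. At a thin step $i\le n-K$, some untaken position has not met $a_i$. Stability then requires her to have a nonnegative shock in $N_i$. Given the past, this fails with probability at least $2^{-K}\ge n^{-1/3}$. Writing $T$ for the number of thin steps, we get
\begin{equation}\label{eq:thin}
\Pr[\text{an interim stable matching exists and }T>n^{2/3}]\le(1-n^{-1/3})^{n^{2/3}-K}=o(1).
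\end{equation}

Let $S$ be the set of positions of degree at most $d=\frac1{25}\ln^2n$, so that $|S|\ge n/2$. After step $i$, give each untaken $p\in S$ the weight $w_i(p)=(1-1/K)^{d_i(p)}$, where $d_i(p)$ counts its neighbors among $a_{i+1},\dots,a_n$. Let $Z_i$ be the total weight. Since $K\ge0.45\ln n$,
\[
Z_0\ge\tfrac n2e^{-2d/K}\ge n^{0.8}.
\]
At step $i$, updating the weights first increases the total by $g_i=\frac1K\sum_{p\in N_i\cap S}w_i(p)$. The position taken then removes some weight $\ell_i\in[0,1]$. Its conditional mean $\bar\ell_i$ is at most $g_i$ if the step is not thin, and at most $1$ in any case. Therefore
\[
Z_n\ge Z_0-T-\sum_{i=1}^n(\ell_i-\bar\ell_i).
\]
By Azuma's inequality, the sum is at most $n^{2/3}$ with probability $1-o(1)$. An interim stable matching is perfect, so its existence forces $Z_n=0$, and then $T\ge n^{0.8}-n^{2/3}>n^{2/3}$. Together with \eqref{eq:thin}, this proves the theorem.
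\end{proof}

By averaging, the bound also applies to randomized choices of the graph.

\subsection{An Algorithm for General Tiered Markets}

Set
\[
b=\lceil10\ln n\rceil,\qquad L=320b^2,\qquad W=9L.
\]
Cut the indices at every point where a tier of either side ends, and call the resulting intervals \emph{segments}. A segment $(\alpha,\beta]$ is the intersection of an applicant tier and a position tier. Name these tiers $X$ and $Y$ so that $X$ ends at $\beta$ and $Y$ ends at some $\omega\ge\beta$. The members of $X$ will propose. With $m=\beta-\alpha$, the segment is
\begin{itemize}
\item \emph{long} if $m>L$;
\item \emph{final} if $m\le L$ and $\omega\le\beta+b$;
\item \emph{ordinary} if $m\le L$ and $\omega>\beta+b$.
\end{itemize}
Put $h=b$ for a long segment and $h=2+\ln(1+m/b)$ for an ordinary one. In both cases put
\[
\rho=\min\{1,\,320bh/m\}.
\]
Thus $\rho=L/m<1$ in a long segment.

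\begin{algo}[Non-adaptive interviews and clearing]\label{alg:tiers}
For each segment, let $X'=X\cap(\alpha-W,\beta]$ and add the following edges to the interview graph. All random choices are independent.
\begin{itemize}
\item \emph{Final:} join $X'$ completely to $Y\cap(\alpha-W,\omega]$.
\item \emph{Long:} call the members of $Y\cap(\alpha-W,\beta]$ \emph{new}. Join each of them to each member of $X'$ with probability $\rho$.
\item \emph{Ordinary:} call the members of $Y\cap(\alpha-W,\alpha+b]$ \emph{old}, and those of $Y\cap(\alpha+b,\beta+b]$ \emph{new}. Join the old ones completely to $X'$. Join each new one to each member of $X'$ with probability $\rho$.
\end{itemize}
Hold all the interviews. Then go through the segments from left to right. In each, run deferred acceptance on its edges among the agents still unmatched, with $X$ proposing and ties broken at random. Make the resulting matches permanent.
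\end{algo}

We write each shock as a nonincreasing function of a uniform \emph{label} in $[0,1]$, and break ties by labels. An agent thus ranks the members of a tier that it has met by increasing label. Almost surely, a label at most $1/2$ gives a nonnegative shock. Two tiers share at most one segment, so different segments use independent edges and labels.

\begin{lemma}\label{lem:degree}
With probability at least $1-n^{-3}$, every agent has $O(\log^2n)$ interviews.
\end{lemma}

\begin{proof}
Edges of final and ordinary segments join indices differing by at most $W+L+b=O(L)$. An agent of index $j$ has edges in a long segment only if $\alpha-W<j\le\beta$, and there are at most $W/L+2=11$ such segments. In each, its expected degree is at most $(m+W)L/m\le10L$. A Chernoff bound and a union bound finish the proof.
\end{proof}

Call a segment \emph{ready} if, when its turn comes, exactly $\alpha$ pairs are matched, and they include
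\begin{enumerate}[label=(R\arabic*)]
\item every agent whose tier ends at or before $\alpha$, and
\item every agent of index at most $\alpha-W$.
\end{enumerate}
A segment \emph{succeeds} if it is ready and matches all unmatched members of $X$ and, unless it is final, each of them has label at most $1/2$ for its partner. The \emph{proposers} and \emph{receivers} of a segment are the unmatched agents in the subsets of $X$ and $Y$ named in Algorithm~\ref{alg:tiers}.

\begin{observation}\label{obs:count}
A ready segment has $m$ proposers, and these are all the unmatched members of $X$. If it is final, its receivers are all the unmatched members of $Y$, and it succeeds. If it is long, it has $m$ receivers. If it is ordinary, it has $m$ new and $b$ old receivers. If a segment succeeds, the next one is ready except possibly for (R2).
\end{observation}

\begin{proof}
Earlier segments have no edges at indices above $\alpha+b$, or at tiers whose first index exceeds $\alpha$. Exactly $\alpha$ agents on each side are matched, so the counts follow from (R1) and (R2). A final segment is a complete bipartite graph with $\omega-\alpha\ge m$ receivers, so all its proposers are matched. After a success, $\beta$ pairs are matched and $X$ is exhausted. So is $Y$ if $\omega=\beta$.
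\end{proof}

The next lemma is the core of the analysis. Part (b) says that the buffer turns over at the rate seen in the example, whatever the size of the incoming tier.

\begin{lemma}\label{lem:segment}
Condition on the outcome of the earlier segments, and suppose that a long or ordinary segment is ready.
\begin{enumerate}[label=(\alph*)]
\item It succeeds with probability at least $1-n^{-4}$.
\item If it is ordinary, the probability that it succeeds and leaves a given old receiver unmatched is at most $\exp(-m/(1920b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run deferred acceptance in continuous time. Each proposer has its own clock, and only the clock of the single \emph{active} proposer runs. When its clock reaches its label for a neighbor, it proposes to that neighbor. It stays active until it is accepted or its clock reaches $1/2$. In the latter case it \emph{gives up} for good. A displaced proposer becomes active at once, and a fresh proposer is introduced when nobody is active.

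This is deferred acceptance on truncated lists, so its outcome does not depend on the order of introduction \cite{MW}. The segment succeeds exactly when nobody gives up.

We reveal only the proposals and whether they are accepted. Let $\rho_y$ be the edge probability of receiver $y$, which is $\rho$ if $y$ is new and $1$ if $y$ is old. An active proposer with clock $t$ proposes to each untried $y$ at rate
\[
\frac{\rho_y}{1-\rho_yt}\in[\rho_y,2\rho_y].
\]
The $k$th proposal to a receiver is accepted with probability $1/k$, given the past.

We generate the proposals by thinning. Give each receiver $y$ an independent Poisson process of rate $2\rho_y$, indexed by total elapsed time, and give its points uniform marks in $[0,1]$. A point becomes a proposal if the active proposer has not tried $y$ and the mark is at most the above rate divided by $2\rho_y$. Call a point \emph{strong} if its mark is at most $1/2$. Strong points arrive at rate $\rho_y$.

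While the process runs, a receiver that has had a strong point has had a proposal, and a receiver with no point has had none. The process is over once $m$ receivers have had proposals.

\medskip\noindent\emph{Case 1: $\rho=1$.} The segment is ordinary and the graph is complete. Fix a proposer $x$ and introduce it last. Whenever $x$ is active, more than $b$ receivers have had no proposal, and a proposal to any of them ends the process. So $x$ gives up with probability at most $e^{-b/2}\le n^{-5}$. A union bound gives (a).

All $m+b$ receivers are symmetric, so the probability in (b) is at most $b/(m+b)=1/(1+z)$, where $z=m/b\le320h$. If $z\le1$, then $\ln(1+z)\ge z/2$. If $z>1$, then $h\le4\ln(1+z)$, and so $\ln(1+z)\ge z/1280$. This proves (b).

\medskip\noindent\emph{Case 2: $\rho<1$.} Now $\rho m=320bh$ and $m\ge640b$. Again fix $x$ and introduce it last. We first exclude three unlikely events.

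By time $h/\rho$, each receiver lacks a strong point with probability at most $e^{-h}$, independently. In a long segment, the process therefore outlasts this time with probability at most $me^{-b}$. In an ordinary segment, it does so only if more than $b$ receivers lack a strong point. This has probability at most
\[
\binom{m+b}{b}e^{-hb}\le\bigl(e(1+m/b)e^{-h}\bigr)^b=e^{-b}.
\]
The number of points at new receivers by time $h/\rho$ is Poisson with mean $2mh$. It exceeds $4mh$ with probability at most $e^{-2mh/3}\le e^{-b}$. Finally, $x$ has label at most $1/2$ for more than $3m/4$ new receivers with probability at most $e^{-m/8}\le e^{-b}$.

\emph{Halt} the process if the new receivers have had more than $4mh$ proposals in all, or if $x$ has tried more than $3m/4$ of them. By the above, a halt has probability at most $(m+2)e^{-b}$.

Suppose that $x$ is active and no halt has occurred. Let $k_y$ count the proposals made to $y$ so far. At least $m/4$ new receivers are untried by $x$, and their values $k_y+1$ sum to at most $5mh$. By the Cauchy--Schwarz inequality, $x$ is accepted by new receivers at rate at least
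\[
\rho\sum_{y\text{ new, untried}}\frac1{k_y+1}\ \ge\ \rho\,\frac{(m/4)^2}{5mh}=4b.
\]

Suppose that a new receiver $y$ accepts $x$. If $y$ held nobody, the process ends. Otherwise some receiver $y_0$ has had no proposal, and a proposal to $y_0$ would end the process. Since $\rho_{y_0}\ge\rho_y$, every active proposer proposes to $y_0$ at a rate at least its rate for $y$. So with probability at least $1/2$, the receiver $y$ gets no further proposal, and $x$ is never active again.

Let $F(t)$ be the probability that the clock of $x$ reaches $t$ before any halt. We have shown that $F'(t)\le-2bF(t)$, and so $F(1/2)\le e^{-b}$. Thus $x$ gives up with probability at most $(m+3)e^{-b}\le n^{-5}$, which gives (a).

For (b), suppose that the segment succeeds and the old receiver $y_0$ stays unmatched. Then at least $m-b+1$ new receivers have a point before the first strong point of $y_0$. The first points of the $m$ new receivers are exponential with rate $2\rho$, and the first strong point of $y_0$ is exponential with rate $1$. All of these are independent. The probability is therefore at most
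\[
\prod_{k=b}^m\frac{2\rho k}{2\rho k+1}\le\exp\Bigl(-\sum_{k=b}^m\frac1{3\rho k}\Bigr)\le\exp\Bigl(-\frac{\ln(m/b)}{3\rho}\Bigr)\le\exp\Bigl(-\frac h{6\rho}\Bigr)=\exp\Bigl(-\frac m{1920b}\Bigr).
\]
The first inequality uses $\rho b=Lh/m\ge1$. The third uses $\ln(m/b)\ge h/2$, which holds because $m/b\ge640$.
\end{proof}

\begin{lemma}\label{lem:all}
With probability at least $1-2n^{-3}$, every segment succeeds.
\end{lemma}

\begin{proof}
Consider the first segment that does not succeed. By Lemma~\ref{lem:segment}(a) and Observation~\ref{obs:count}, the probability that there is one and it is ready is at most $n^{-3}$. Otherwise it violates (R2).

Fix an agent $y$ of index $j$, and let $\alpha$ be the first left endpoint of a segment with $\alpha\ge j+W$. It suffices to show that, with probability at most $e^{-b}$, all segments in $(0,\alpha]$ succeed and leave $y$ unmatched. A union bound over the $2n$ agents then completes the proof.

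If the tier of $y$ ends at or before $\alpha$, these successes match $y$. So assume that it ends later. It is then the receiving tier in every segment whose right end lies in $[j,\alpha]$. If one of these segments is long, its success matches all receivers, and $y$ is matched.

Otherwise they all have length at most $L$. Those contained in $(j,\alpha-b]$ are then ordinary, and their total length is at least $W-b-2L\ge6L$. In each of them that is ready, $y$ is an old receiver unless it is already matched. Applying Lemma~\ref{lem:segment}(b) to them in turn bounds the probability by $\exp(-6L/(1920b))=e^{-b}$.
\end{proof}

\begin{lemma}\label{lem:stable}
If every segment succeeds, the matching is interim stable.
\end{lemma}

\begin{proof}
The matching is perfect and uses only edges of the graph. Consider an applicant and a position. If their tiers are disjoint as intervals, the agent whose tier lies to the left has a partner in a higher tier than the other agent's. So the pair does not block.

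Otherwise their tiers meet in a segment. Call the two agents $x\in X$ and $y\in Y$. If either was matched in an earlier segment, its partner is again in a higher tier than the other agent's. So suppose that both were unmatched when this segment began. Then $x$ is matched in it.

If $x$ and $y$ have met, deferred acceptance ensures that they do not block. If they have not met, the segment is not final, so $x$ has a nonnegative shock for its partner. That partner is in the same tier as $y$, so $x$ does not strictly prefer $y$.
\end{proof}

\begin{theorem}\label{thm:naupper}
In every tiered market, with probability at least $1-n^{-2}$, Algorithm~\ref{alg:tiers} returns an interim stable matching and gives every agent $O(\log^2n)$ interviews.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:degree}, \ref{lem:all} and~\ref{lem:stable}.
\end{proof}

\section{Conclusion}

In the two settings of \cite{ACRS}, the worst-case number of interviews for the busiest agent is $\Theta(\log n)$ with adaptivity and $\Theta(\log^2n)$ without it. The corresponding averages per agent are $\Theta(1)$ and $\Theta(\log^2n)$.

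Three questions remain open. First, our linear bound uses a common pre-interview order on both sides, so the question of \cite{BGR} for completely arbitrary priors is not settled. Second, the optimal number of rounds in public-value markets lies between $\Omega(\log n)$ and $O(\log^2n)$. Third, we do not know whether polylogarithmically many non-adaptive interviews suffice when the public values are not tiered. Like \cite{ACRS}, we have not considered incentives.

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Increasing the $X_k$ can only destroy uncovered points. By the quantile coupling, we may therefore assume that they are independent with $\Pr[X_k>t]=\sigma^t$. For the same reason, we may extend the sequence to all integers $k$.

Let $J$ be the largest point of the window. A \emph{trial} at $J$ inspects $X_J,X_{J-1},\dots$ until it finds the first $\ell\ge1$ with $X_{J-\ell+1}>\ell$. If there is no such $\ell$, then $J$ is uncovered. Otherwise the trial \emph{fails with length $\ell$}, and we start a new trial at $J-\ell$. The new trial uses only variables not yet inspected.

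A trial fails with length $\ell$ with probability $f_\ell=\sigma^\ell\prod_{s=1}^{\ell-1}(1-\sigma^s)$. We have
\[
\sum_{\ell\ge1}f_\ell=1-\prod_{s\ge1}(1-\sigma^s)<1
\qquad\text{and}\qquad f_\ell\le\sigma^\ell.
\]
Hence $\phi=\sum_\ell f_\ell z^\ell<1$ for some $z>1$ depending only on $\sigma$. If the window has no uncovered point, then for some $r\ge1$ the first $r$ trials fail with total length at least $t$. By Markov's inequality, this has probability at most $z^{-t}\sum_{r\ge1}\phi^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Shocks are identically distributed on each side, and they are independent of the past when revealed. So we may draw in advance an independent sequence for each agent, and use its $t$th term in that agent's $t$th interview.

Let $k=\lfloor\log_2n-2\log_2\log_2n\rfloor$, and call an agent \emph{unlucky} if its first $k$ terms are negative. On each side, the number of unlucky agents is binomial with mean at least $(\log_2n)^2$. It therefore exceeds $k$ with probability $1-o(1)$.

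Suppose that this happens on both sides and that nobody has more than $k$ interviews. Take an unlucky applicant. She has not met some unlucky position. Each of these two agents strictly prefers anyone it has not met to everyone it has met. They block every matching whose pairs have all met.
\end{proof}

\end{document}
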